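\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}

\title{Prescribing graph symmetries by edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The concrete K\"onig problem asks which permutation groups are automorphism groups of graphs. Such a group must be the largest one with its orbits on unordered pairs. We prove that this condition is also sufficient for every transitive group with stabilisers of order at most $k$ whose degree is infinite or large in terms of $k$. As an application we determine which infinite Frobenius groups with finite complement have a graphical Frobenius representation.
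\end{abstract}

\section{Introduction}

K\"onig asked in 1936 which groups occur as automorphism groups of graphs. For abstract groups the answer is that all of them do~\cite{frucht,sabidussi}. The question is much harder if the action is prescribed as well, and in this form it is open, see for instance~\cite{gk}.

\begin{prob}[Concrete K\"onig problem]
\label{prob:koenig}
For which permutation groups $G$ on a set $V$ is there a graph $X$ with vertex set $V$ such that $\Aut X = G$?
\end{prob}

There is an obvious necessary condition. Colour the edges of the complete graph on $V$ using one colour for each orbit of $G$, and let $G^*$ be the group of colour preserving permutations. Every $G$-invariant graph is $G^*$-invariant, so we need $G = G^*$. Since a graph is nothing but a black and white colouring of a complete graph, the problem is whether two colours can achieve what the orbit colouring achieves. In general they cannot, no matter how large $V$ is. If $G$ is the imprimitive wreath product of the regular Klein four-group with a symmetric group, then $G = G^*$, but every invariant graph admits a transposition inside a block.

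The most intensively studied case is that of regular groups. Watkins~\cite{watkins76} conjectured that every sufficiently large regular group is the automorphism group of a graph, unless it is abelian of exponent greater than $2$ or generalised dicyclic. The finite case was completed by Hetzel~\cite{hetzel} and Godsil~\cite{godsil}, and the finitely generated case by Leemann and de la Salle~\cite{lds1,lds2}. Very recently Sutherland~\cite{sutherland} settled the remaining cases by showing that $G^*$ is the automorphism group of a graph for every infinite regular group $G$.

Far less is known when stabilisers are non-trivial. The first case to consider is that of Frobenius groups, that is, transitive non-regular groups in which only the identity fixes two points. A stabiliser in such a group is called a complement, and a graph with this automorphism group is called a graphical Frobenius representation (GFR). Doyle, Tucker and Watkins~\cite{dtw} posed the problem of deciding which Frobenius groups have one. Their conjecture with Conder, proved by Spiga~\cite{spiga}, says that apart from one obvious family only finitely many finite Frobenius groups with a given complement have no GFR. Watkins~\cite{watkins18} constructed families of infinite GFRs, but to our knowledge the infinite counterpart of Spiga's theorem has remained open.

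\begin{prob}[Infinite GFR problem]
\label{prob:gfr}
Which infinite Frobenius groups with finite complement have a GFR?
\end{prob}

In this paper we solve Problem~\ref{prob:koenig} for all infinite transitive groups with finite stabilisers, and for all but finitely many finite transitive groups with stabilisers of any given order. For all of these groups $G^*$ is the automorphism group of a graph (Theorem~\ref{thm:main}). This contains Sutherland's result as the case of trivial stabilisers. The proof treats finite and infinite groups together and uses no structure theory, but the bound it gives on the finite exceptions is enormous. In Section~\ref{sec:frobenius} we deduce a complete answer to Problem~\ref{prob:gfr}.

Our approach has parallels with Lehner's proof~\cite{lehner} that countable graphs with infinite edge motion have distinguishing $2$-edge colourings. He starts from the white colouring and blackens a few edges at a time, never disturbing earlier choices. A first round gives certain vertices pairwise different black degrees, and a second round adds finite marks which fix the remaining vertices piece by piece. We want to break all symmetries except the prescribed ones, so we must blacken entire orbits, and all degrees will be equal. Our first round therefore gives certain orbits of pairs different black \emph{codegrees} (Lemma~\ref{lem:codegree}). The marks of the second round are provided by Lemma~\ref{lem:marks}.

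We borrow three ideas. For Cayley graphs, counting common neighbours was used in~\cite{dlst,lds1,lds2,sutherland}. The layers which keep our marks apart (Lemma~\ref{lem:layers}) are due to Sutherland~\cite{sutherland}. Finally, Lemma~\ref{lem:ramsey} is a finite variant, with varying coefficients, of a theorem of Banakh and Protasov~\cite{bp} which is also used in~\cite{sutherland}.

\section{Notions and notation}
\label{sec:notions}

Throughout, $G$ is a transitive permutation group on $V$. We fix $o \in V$, denote its stabiliser by $K$, and assume that $|K| \leq k$, where $k$ is finite. A number is called \emph{bounded} if it is bounded by a function of $k$ alone. The axiom of choice is assumed.

The \emph{type} $[u,v]$ is the $G$-orbit of the set $\{u,v\}$. We allow $u = v$, which gives the \emph{trivial} type. If $[o,v] = [o,go]$, then $v \in Kgo \cup Kg^{-1}o$. Hence every vertex lies in at most $d := 2k$ pairs of each type. We identify a $G$-invariant graph with its set of non-trivial types. A map $f$ from a subset of $V$ to $V$ is \emph{type preserving} if $[fu,fv] = [u,v]$ for all $u,v$ in its domain. So $G^*$ is the group of type preserving permutations of $V$.

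Let $\cP$ be a finite set of types containing the trivial one. We write $\cP^r$ for the set of types $[u,v]$ such that $u$ and $v$ are joined by a walk of $r$ steps, each with its type in $\cP$. The \emph{$\cP$-ball of radius $r$} is $\{v \mid [o,v] \in \cP^r\}$. It has at most $(d|\cP|)^r$ elements. The \emph{codegree} of a non-trivial type in an invariant graph is the number of common neighbours of any pair of this type.

A set $A \subseteq V$ is \emph{separating} if for all $y \neq y'$ there is $a \in A$ with $[a,y] \neq [a,y']$. In this case every \emph{translate} $gA$ with $g \in G$ is separating, and only the identity of $G^*$ fixes $A$ pointwise. For $W \subseteq V$ with $o \in W$, let $G(W)$ be the subgroup generated by all $g \in G$ with $go \in W$. Note that $K \leq G(W)$.

\section{Separating sets and generic elements}
\label{sec:generic}

The results of this section rest on the following consequence of Hindman's theorem~\cite{hindman} and compactness. For every $r$ there is $n$ such that, whenever the non-empty subsets of $\{1,\dots,n\}$ are coloured with $r$ colours, there are non-empty sets $I_1,I_2,I_3$ with $\max I_1 < \min I_2$ and $\max I_2 < \min I_3$ whose seven non-empty unions have the same colour.

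For group elements $u_1,\dots,u_n$ and $I = \{i_1 < \dots < i_l\}$ we write $u_I = u_{i_l} \cdots u_{i_1}$. In particular $u_\emptyset = 1$.

\begin{lem}
\label{lem:ramsey}
For every $q$ there is $n$ with the following property. Let $u_i$, $a_j$ and $b_{j,i}$, for $1 \leq i \leq n$ and $1 \leq j \leq q$, be elements of a group such that $a_j \neq b_{j,i}$ for all $i,j$. Then there is a non-empty set $I$ such that for all $j$
\[
	u_I a_j u_I^{-1} \neq b_{j,\max I} \qquad \text{and} \qquad u_I a_j u_I \neq b_{j,\max I}.
\]
\end{lem}

\begin{proof}
Otherwise colour each $I$ with one of the $2q$ equations that it satisfies. For suitable $n$ we find $I_1,I_2,I_3$ as above. Let $j$ be the index of their common equation, and write $a = a_j$, $b = b_{j,\max I_1}$ and $r = u_{I_1}$, $s = u_{I_2}$, $t = u_{I_3}$. The right hand side of the equation for a union only depends on its last part.

If the equation is of the first kind, then $(sr)a(sr)^{-1} = sas^{-1}$. Hence $a = rar^{-1} = b$, a contradiction.

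If it is of the second kind, then $(ty)a(ty) = tat$, that is $y(at)y = at$, for all $y \in \{r,s,sr\}$. So conjugation by $at$ inverts $r$, $s$ and $sr$, which implies $sr = rs$. In the same way $r(as)r = as$. As $r$ and $s$ commute we get $a = rar = b$, again a contradiction.
\end{proof}

\begin{lem}
\label{lem:separating}
There is a separating set $A$ of bounded size with $o \in A$.
\end{lem}

\begin{proof}
Take $n$ from Lemma~\ref{lem:ramsey} for $q = k^2$. Suppose that $u_1,\dots,u_{i-1} \in G$ have been chosen, and let $A_i = \{u_I o \mid I \subseteq \{1,\dots,i-1\}\}$. If $A_i$ is separating, we stop. Otherwise it fails to separate some $y \neq y'$, and we choose $u_i \in G$ and $w_i \in G \setminus K$ with $u_i y = o$ and $u_i y' = w_i o$. It suffices to show that we stop before $u_n$ has been chosen.

Suppose not. Let $I$ be non-empty, $i = \max I$ and $u = u_I$. Applying $u_i$ to the equation $[u_{I \setminus \{i\}}o,y] = [u_{I \setminus \{i\}}o,y']$ gives $[uo,o] = [uo,w_io]$. So some $g \in G$ either fixes $uo$ and maps $o$ to $w_io$, or maps $o$ to $uo$ and $uo$ to $w_io$. Accordingly $uau^{-1} = w_ia'$ or $uau = w_ia'$ for some $a,a' \in K$. Since $w_ia' \notin K$, this contradicts Lemma~\ref{lem:ramsey}.
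\end{proof}

From now on $A$ denotes such a set. It allows us to recognise elements of $G^*$ by looking at boundedly many types.

\begin{lem}
\label{lem:closure}
\begin{enumerate}[label=(\alph*)]
\item \label{itm:bounded} The stabilisers of $G^*$ have bounded order.
\item \label{itm:certificate} If $G = G^*$, then there is a set $B \supseteq A$ of bounded size with the following property. If a permutation $\varphi$ of $V$ preserves each of the types $[b,b']$ with $b,b' \in B$, then for every $h \in G$ there is a unique $\varphi_h \in G$ which agrees with $\varphi$ on $hA$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $G^*$ which fixes $o$ is determined by its restriction to $A$, and there are at most $d^{|A|}$ possible restrictions. This proves~\ref{itm:bounded}.

For~\ref{itm:certificate} let $B_0$ be the set of all $v$ such that $[o,v] = [o,a]$ for some $a \in A$. A type preserving map $f \colon B_0 \to V$ with $f(o) = o$ is injective and thus permutes $B_0$. So the number of such maps is bounded.

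Assume that $f$ has a type preserving extension to $B_0 \cup \{y,y'\}$ for all $y,y' \in V$. Since $f(B_0) = B_0$ is separating, the image of $y$ does not depend on the extension. Hence these extensions combine to a type preserving map $V \to V$. This map permutes each of the finite sets $\{v \mid [o,v] = \gamma\}$, so it lies in $G^* = G$.

Therefore every $f$ which does not extend to an element of $G$ already fails to extend to some set $B_0 \cup \{y,y'\}$. Let $B$ be the union of $B_0$ and one such pair for each of these maps. Given $\varphi$ and $h$, pick $g \in G$ such that $g\varphi h$ fixes $o$. Then $g \varphi h$ is type preserving on $B$, so it agrees with an element of $G$ on $B_0 \supseteq A$. This gives $\varphi_h$, which is unique because $hA$ is separating.
\end{proof}

For a finite set $F \subseteq V$ let $D_F = \{g \in G \mid gF \cap F \neq \emptyset\}$. Call $t \in G$ \emph{generic} for $F$ if $t \notin D_F$ and, for all $g,h \in D_F$, each of the equations $tgt^{-1} = h$ and $tgt = h$ implies $g = h$. Such an element is also generic for all subsets of $F$.

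\begin{lem}
\label{lem:generic}
Every subgroup of $G$ whose order is large enough in terms of $k$ and $|F|$ contains an element $t$ which is generic for $F$. If $t$ is generic for $F$, if $a,b,a',b' \in F$, and if $f \in G$ maps $\{ta,b\}$ to $\{ta',b'\}$, then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $f$ commutes with $t$ and maps $(a,b)$ to $(a',b')$,
\item $g = t^{-1}f$ satisfies $tgt = g$ and maps $(a,b)$ to $(b',a')$.
\end{enumerate}
In particular, $[ta,b] = [ta',b']$ implies $[a,b] = [a',b']$.
\end{lem}

\begin{proof}
We have $|D_F| \leq k|F|^2$. Take $n$ from Lemma~\ref{lem:ramsey} for $q = k^2|F|^4$. In a subgroup of order greater than $2^n|D_F|$ we can successively choose $u_1,\dots,u_n$ such that $u_I \notin D_F$ for all non-empty $I$. Lemma~\ref{lem:ramsey}, applied to all pairs of distinct elements of $D_F$, shows that some $u_I$ is generic.

If $fta = ta'$ and $fb = b'$, then $t^{-1}ft$ and $f$ lie in $D_F$. So they are equal, and (a) holds. If $fta = b'$ and $fb = ta'$, then $g = t^{-1}f$ and $tgt = ft$ lie in $D_F$. So they are equal, and (b) holds.
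\end{proof}

\section{Bounded stabilisers and two colours}
\label{sec:main}

In this section we prove the main result, after three lemmas. The first one blackens types in such a way that a single codegree can be raised without changing any other codegree that matters.

Let $\cP$ be a finite set of types containing the trivial one, and let $\cC, Z \subseteq \cP$ consist of non-trivial types. Put $N = |\cC|(|\cP^2| + 4d)$. Let $\gamma_i = [o,b_i]$, for $0 \leq i < N$, be a list in which each type of $\cC$ appears $|\cP^2| + 4d$ times. Starting with $\cP_0 = \cP$, let $t_i$ be any element which is generic for the $\cP_i$-ball of radius $4$, and put
\[
	\rho_i = [t_io,o], \qquad \sigma_i = [t_io,b_i], \qquad \cP_{i+1} = \cP_i \cup \{\rho_i,\sigma_i\}.
\]

\begin{lem}
\label{lem:codegree}
None of the types $\rho_i,\sigma_i$ lies in $\cP$. Moreover, there is a set $J$ of indices such that every automorphism of the graph
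\[
	Y_J = Z \cup \{\sigma_i \mid i < N\} \cup \{\rho_i \mid i \in J\}
\]
preserves each type in $\cC$.
\end{lem}

\begin{proof}
Since $t_io$ lies outside the $\cP_i$-ball of radius $4$, neither $\rho_i$ nor $\sigma_i$ lies in $\cP_i^3$. Furthermore $\rho_i \neq \sigma_i$ by Lemma~\ref{lem:generic}.

Let $\{u,v\}$ have non-trivial type $\delta$, and let $z$ be a common neighbour of $u$ and $v$ in $Y_J$. Unless both $[u,z]$ and $[z,v]$ lie in $Z$, define the \emph{age} of $z$ as the largest $i$ for which one of them is $\rho_i$ or $\sigma_i$. We claim the following.
\begin{itemize}
\item[($*$)] If $z$ has age $i$ and $\delta \in \cP_i^2$, then $[u,z],[z,v] \in \{\rho_i,\sigma_i\}$ and $\delta \in \cP^2$. If moreover one of these two types is $\rho_i$, then the other one is $\sigma_i$ and $\delta = \gamma_i$.
\end{itemize}
Indeed, if one of the two types was in $\cP_i$, then the other one would be in $\cP_i^3$. So, writing $t = t_i$, we have $[u,z] = [to,c]$ and $[z,v] = [to,c']$ with $c,c' \in \{o,b_i\}$. After applying an element of $G$ we may assume that $\{u,z\} = \{to,c\}$.

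If $z = to$ and $u = c$, then $v$ lies in the $\cP_i$-ball of radius $3$. Lemma~\ref{lem:generic} turns $[to,v] = [to,c']$ into $[o,v] = [o,c']$, and we consider the walk $c,o,v$. If $z = c$ and $u = to$, then $v = tv'$ with $[o,v'] = \delta$. Lemma~\ref{lem:generic} turns $[tv',c] = [to,c']$ into $[v',c] = [o,c']$, and we consider the walk $o,c,v'$. In both cases the steps of the walk have types $[o,c]$ and $[o,c']$, and its ends form a pair of type $\delta$. Each of $[o,c]$ and $[o,c']$ is trivial or equal to $\gamma_i$, so ($*$) follows.

Suppose that $\delta \notin \cP^2$. Then every common neighbour has some age $i$, and ($*$) gives $\delta \in \cP_{i+1}^2 \setminus \cP_i^2$. This determines $i$. Hence the codegree of $\delta$ is at most $4d$, regardless of $J$.

Suppose that $\delta \in \cP^2$. By ($*$), adding $i$ to $J$ does not change the codegree of $\delta$ unless $\delta = \gamma_i$. If $\delta = \gamma_i$, then the codegree increases by an amount which does not depend on $J$. This amount is positive because $t_io$ becomes a common neighbour of $o$ and $b_i$.

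So the codegrees of the types in $\cC$ can be adjusted independently, and each can take at least $|\cP^2| + 4d + 1$ values. We may thus successively make each of them larger than $4d$ and different from the codegrees of all other types in $\cP^2$. Every type in $\cC$ is then the only type with its codegree.
\end{proof}

The second lemma provides marks which fix a few vertices once a suitable set of other vertices has been fixed.

\begin{lem}
\label{lem:marks}
There are bounded numbers $m$ and $R$ with the following property. Let $W \subseteq V$ contain $R$ pairwise disjoint translates of $A$, and let $U \subseteq V \setminus W$ with $|U| \leq 2|A|$. Then there is an invariant graph $P$ of degree at most $m$, consisting of types $[w,y]$ with $w \in W$ and $y \in U$, such that every automorphism of $P$ which fixes $W$ pointwise also fixes $U$ pointwise.
\end{lem}

\begin{proof}
We take $R > d$. Choose $W' \subseteq W$ of size $d+1$ and start with $P = \{[w,y] \mid w \in W', y \in U\}$. Let $U'$ be the set of vertices adjacent to all of $W'$ in this graph. It contains $U$ and has bounded size.

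At any stage, call a type \emph{critical} if it is $[w,z]$ for some $w \in W'$ and some vertex $z$ which currently has a neighbour in $W'$. Adding a non-critical type $\delta$ to $P$ does not change the set of common neighbours of $W'$. Indeed, a common neighbour $z$ in $P \cup \{\delta\}$ is joined to $W'$ by at most $d$ edges of type $\delta$. So it already had a neighbour in $W'$, and hence none of these edges has type $\delta$.

Now go through all $(y,y') \in U \times U'$ with $y \neq y'$, keeping a list of types which have to stay white. Choose $x \in W$ such that $[x,y] \neq [x,y']$, the type $[x,y]$ is neither critical nor on the list, and $[x,y'] \notin P$. Add $[x,y]$ to $P$ and $[x,y']$ to the list. The number of steps, and hence the number of types to be avoided, is bounded independently of $R$. Each such type rules out at most $2d$ vertices, while every translate of $A$ contains a vertex $x$ with $[x,y] \neq [x,y']$. So a bounded $R$ suffices, and the final graph $P$ has bounded degree.

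An automorphism of $P$ which fixes $W$ pointwise maps each $y \in U$ into $U'$. It cannot map $y$ to $y' \neq y$, since some vertex of $W$ is adjacent to $y$ but not to $y'$.
\end{proof}

We may need arbitrarily many marks, and we have to be able to tell them apart. For this we use the alternating layers of Sutherland~\cite{sutherland}. The next lemma and its proof follow his argument.

Let $K \leq G_0 < G_1 < \dots < G_\theta = G$ be a chain of subgroups indexed by ordinals, where $G_\lambda = \bigcup_{\alpha < \lambda} G_\alpha$ for limit ordinals $\lambda$. We allow $\theta = 0$. Put $V_\alpha = G_\alpha o$ and write $u \sim_\alpha v$ if $u$ and $v$ lie in a common translate of $V_\alpha$. These relations form an increasing chain of invariant equivalence relations. The pairs with $u \sim_0 v$ form the \emph{core}, and the pairs with $u \sim_{\alpha+1} v$ and $u \not\sim_\alpha v$ form \emph{layer} $\alpha$. Every pair outside the core lies in exactly one layer. Let $O$ be the graph formed by the odd layers, where $\lambda + i$ has the parity of the integer $i$ if $\lambda$ is $0$ or a limit ordinal.

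Let $\Pi$ be the graph obtained from the path on four vertices by replacing every vertex with an independent set of size $2m+1$, and every edge with a complete bipartite graph.

\begin{lem}
\label{lem:layers}
Let $E$ be an invariant graph in which every vertex is incident to at most $m$ edges from each layer. Assume that $G_0 = G(W)$, where $W$ is a non-empty union of sets each of which contains $o$ and induces a copy of $\Pi$ in $E$. Then every automorphism of the symmetric difference $X = E \mathbin{\triangle} O$ preserves the core, each layer, and $E$.
\end{lem}

\begin{proof}
In every partition of $\Pi$ into two non-empty sides, some vertex has more than $m$ neighbours on the other side. Otherwise, since each of the four independent sets has at least $m+1$ vertices on one side, the adjacent sets would lie entirely on that side, and so would all of $\Pi$. The complement of the path on four vertices is connected, so by the same argument some vertex has more than $m$ non-neighbours on the other side.

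It follows that every induced copy of $\Pi$ in $X$ lies in one $\sim_0$-class. If not, let $\beta$ be the highest layer containing a pair of the copy. Split the copy into its intersection with one $\sim_\beta$-class and the rest. All pairs across this partition lie in layer $\beta$. Hence either every vertex has at most $m$ neighbours on the other side, or every vertex has at most $m$ non-neighbours there, which is impossible.

Let $\approx$ be the finest equivalence relation for which every induced copy of $\Pi$ in $X$ lies in one class. It is invariant under $\Aut X \geq G$ and refines $\sim_0$. As $X$ and $E$ agree on the core, the $\approx$-class of $o$ contains $W$. It is therefore invariant under the generators of $G(W)$ and contains $V_0$. So $\approx$ equals $\sim_0$, and the core is preserved.

If $C$ is a $\sim_0$-class and $u \notin C$, then all pairs $\{u,v\}$ with $v \in C$ lie in the same layer. Since $|C| > 2m$, this layer is odd if and only if $u$ has more than $m$ neighbours in $C$ in the graph $X$. Hence $O$ is preserved, and so is $E$.

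Finally, for $\alpha < \theta$ we claim that $u \sim_{\alpha+1} v$ if and only if $u$ and $v$ have the same $O$-neighbours outside their own $\sim_\alpha$-classes. If $u \sim_{\alpha+1} v$ and $z$ lies outside these classes, then $\{u,z\}$ and $\{v,z\}$ lie in the same layer. Conversely, let $\{u,v\}$ lie in layer $\beta > \alpha$. Choose $\alpha' \in \{\alpha,\alpha+1\}$ with $\alpha' < \beta$ and parity different from $\beta$, and choose $z$ such that $\{u,z\}$ lies in layer $\alpha'$. Then $\{v,z\}$ lies in layer $\beta$, so $z$ lies outside both classes and is an $O$-neighbour of exactly one of $u$ and $v$. This proves the claim, and by transfinite induction all relations $\sim_\alpha$ are preserved.
\end{proof}

\begin{thm}
\label{thm:main}
For every $k$ there is an integer $n(k)$ such that the following holds. If $G$ is a transitive permutation group on a finite or infinite set $V$ with $|V| \geq n(k)$, and its stabilisers have order at most $k$, then there is a graph $X$ on $V$ with $\Aut X = G^*$.
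\end{thm}

\begin{proof}
We first place copies of $\Pi$, then choose a chain of subgroups together with the graph from Lemma~\ref{lem:codegree}, and then put marks into the remaining layers. Whenever we say that $G$ or $V$ is large, we need its size to exceed some bounded number. This defines $n(k)$.

The groups $G$ and $G^*$ have the same types. By Lemma~\ref{lem:closure}\ref{itm:bounded} we may thus assume that $G = G^*$, after replacing $k$ by a bounded number. Fix $A$, $B$, $m$ and $R$ as in Lemmas~\ref{lem:separating}, \ref{lem:closure} and~\ref{lem:marks}, where we may assume that $m \geq 2d$. Since $V$ is large, there is a set $W_0$ of bounded size which contains $B$ and $R$ pairwise disjoint translates of $A$.

\medskip\noindent\emph{The copies of $\Pi$.}
Let $W \supseteq W_0$ be a set of bounded size, to be specified below. For each $w \in W \setminus \{o\}$ in turn we extend $\{o,w\}$, one vertex at a time, to a set $S_w$ of size $8m+4$ whose two-element subsets have pairwise different types.

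Let $S$ be the current set. Let $\cQ$ consist of all types, including the trivial one, which occur inside $W$, inside $S$, or inside one of the finished sets. Since $G$ is large, some $t$ is generic for the $\cQ$-ball of radius $2$. We add $to$ to $S$. The types $[to,s]$ with $s \in S$ are not in $\cQ$, because $to$ is outside this ball. They are pairwise different by Lemma~\ref{lem:generic}, because the types $[o,s]$ are.

Thus every pair in $S_w$ other than $\{o,w\}$ has a type which no other pair in any of these sets has. Consequently there is a set $Z$ of types occurring in these sets such that each $S_w$ induces a copy of $\Pi$ in $Z$, with $o$ and $w$ non-adjacent. Put $W^+ = \bigcup_w S_w$, $G_0 = G(W^+)$ and $V_0 = G_0o$.

Let $\cC$ consist of the non-trivial types among $[b,b']$ for $b,b' \in B$, and among $[a,ga']$ for $a,a' \in A$ and $g \in G$ with $go \in W^+$. Let $\cP$ consist of $\cC$ and all types occurring inside $W^+$. We will apply Lemma~\ref{lem:codegree} to $\cP$, $\cC$ and $Z$. All types in $\cP$ lie in the core, so all the vertices $b_i$ lie in $V_0$. The size of $W^+$, the number $N$ and the sizes of the balls in that lemma are bounded in terms of $k$ and $|W|$.

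\medskip\noindent\emph{The chain.}
Let $s$ be a bounded upper bound for $|W^+| + 2N$ in the case $W = W_0$. By Lemma~\ref{lem:generic} there is a bounded number $p$ such that, whenever $|W| \leq s$, every subgroup of order at least $p$ contains generic elements for all balls which can occur in Lemma~\ref{lem:codegree}. We distinguish two cases.

Suppose first that there is $W \supseteq W_0$ with $|W| \leq s$ and $|G(W)| \geq p$. We use this set $W$, choose all $t_i$ in $G_0$, and put $\ell = 0$. Then all $\rho_i$ and $\sigma_i$ lie in the core.

Otherwise we use $W = W_0$ and put $\ell = N$. For $i < 2\ell$ we will choose $g_i \notin G_i$ and set $G_{i+1} = \langle G_i,g_i \rangle$. Then $G_i = G(W^+ \cup \{g_0o,\dots,g_{i-1}o\})$, so these groups have order less than $p$. For $i < \ell$ let $g_i = t_i$ be generic for the union of $V_i$ and the $\cP_i$-ball of radius $4$. This set has bounded size, so $t_i$ exists because $G$ is large. Note that $t_i \notin G_i$, and that $\rho_i$ and $\sigma_i$ lie in layer $i$. For $\ell \leq i < 2\ell$ take any $g_i \notin G_i$.

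In both cases continue the chain by transfinite recursion, with $g_\alpha \notin G_\alpha$ and $G_{\alpha+1} = \langle G_\alpha,g_\alpha \rangle$, until it reaches $G_\theta = G$. Let $Y = Y_J$ be the graph given by Lemma~\ref{lem:codegree}. It is contained in the union of the core and the layers below $\ell$.

\medskip\noindent\emph{The marks.}
For $\ell \leq \alpha < \theta$ put
\[
	T_\alpha =
	\begin{cases}
	\{g_\alpha,\, g_\alpha g_{\alpha-\ell}\} & \text{if } \alpha < 2\ell,\\
	\{g_\alpha\} & \text{otherwise}.
	\end{cases}
\]
These sets, together with $G_0$, generate $G$. Since $T_\alpha \subseteq G_{\alpha+1} \setminus G_\alpha$ and $A \subseteq V_0$, the set $U_\alpha = T_\alpha A$ is contained in $V_{\alpha+1} \setminus V_\alpha$. Lemma~\ref{lem:marks}, applied to $W_0$ and $U_\alpha$, gives a graph $P_\alpha$ contained in layer $\alpha$. Define
\[
	E = Y \cup \bigcup_{\ell \leq \alpha < \theta} P_\alpha \qquad \text{and} \qquad X = E \mathbin{\triangle} O.
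\]
In every layer $E$ has degree at most $m$. The sets $S_w$ still induce copies of $\Pi$ in $E$, because no type of $\cP$ was added to $Z$. So Lemma~\ref{lem:layers} applies, and every automorphism of $X$ preserves $Y$ and each $P_\alpha$.

\medskip
It remains to show that $\Aut X = G$. Clearly $G \leq \Aut X$. By Lemma~\ref{lem:codegree} every $\varphi \in \Aut X$ preserves each type in $\cC$. Hence Lemma~\ref{lem:closure}\ref{itm:certificate} provides elements $\varphi_h \in G$ which agree with $\varphi$ on $hA$. The set
\[
	M = \{g \in G \mid \varphi_{hg} = \varphi_h \text{ for all } \varphi \in \Aut X \text{ and } h \in G\}
\]
is a subgroup of $G$. Let $\Delta$ be the pointwise stabiliser of $A$ in $\Aut X$. Then $g \in M$ if and only if $\Delta$ fixes $gA$ pointwise. Indeed, if $g \in M$ and $\varphi \in \Delta$, then $\varphi_g = \varphi_1 = 1$. For the converse apply the assumption to $h^{-1}\varphi_h^{-1}\varphi h \in \Delta$.

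Let $go \in W^+$, $a' \in A$ and $\varphi \in \Delta$. By the choice of $\cC$ we have $[a,\varphi(ga')] = [a,ga']$ for all $a \in A$. Since $A$ is separating, $\varphi$ fixes $ga'$. This shows that $G_0 \leq M$, so $\Delta$ fixes $V_0 \supseteq W_0$ pointwise. By the choice of $P_\alpha$ it then fixes every $U_\alpha$ pointwise, whence $T_\alpha \subseteq M$. Therefore $M = G$. So $\Delta$ is trivial, and every $\varphi \in \Aut X$ equals $\varphi_1 \in G$.
\end{proof}

The automorphism group of a graph is its own closure, so we obtain the promised answer to Problem~\ref{prob:koenig}.

\begin{cor}
\label{cor:koenig}
Let $G$ be a transitive permutation group with stabilisers of finite order $k$ whose degree is infinite or at least $n(k)$. Then $G$ is the automorphism group of a graph if and only if $G = G^*$.
\end{cor}

\section{Frobenius groups and their closures}
\label{sec:frobenius}

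We now solve Problem~\ref{prob:gfr}. By Corollary~\ref{cor:koenig} we only have to decide when $G = G^*$.

Recall that a non-abelian group is \emph{generalised dicyclic} if it has an abelian subgroup $H$ of index $2$ and an element $x \notin H$ of order $4$ which inverts $H$ by conjugation. We use the following result of Leemann and de la Salle, see~\cite[Theorem~7]{lds1} and~\cite[Theorem~2]{lds3}: \emph{if $N$ is an infinite regular permutation group and $N^* \neq N$, then $N$ is abelian of exponent greater than $2$ or generalised dicyclic.}

\begin{thm}
\label{thm:frobenius}
An infinite Frobenius group with finite complement $K$ has a GFR, unless $|K|$ is odd and the group has a regular normal subgroup which is abelian of exponent greater than $2$. In the latter case it has no GFR.
\end{thm}

\begin{proof}
Let $G$ be the group. In the exceptional case identify $V$ with the abelian regular subgroup. Inversion is type preserving, fixes $o$ and has order $2$. Since $|K|$ is odd it does not lie in $G$, so $G^* \neq G$.

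Now assume that $G^* \neq G$. We have to show that we are in the exceptional case. We will repeatedly use that a non-trivial element of $G$ which fixes a vertex $v$ only commutes with elements fixing $v$.

The stabilisers of $G^*$ are finite, so Lemma~\ref{lem:generic} applies to $G^*$ and its infinite subgroup $G$. Hence there is an ultrafilter on $G$ which contains, for every finite $F \subseteq V$, the set of $t \in G$ that are generic for $F$ with respect to $G^*$. We say that a property holds for \emph{most} $t$ if it holds on a member of this ultrafilter. Put
\[
	Q^+ = \{g \in G^* \mid gt = tg \text{ for most } t\}, \qquad
	Q^- = \{g \in G^* \mid tgt = g \text{ for most } t\}.
\]
Then $Q^+$ is a subgroup, $Q^-$ is empty or a coset of $Q^+$, and their union is a group. Let $N^\pm = Q^\pm \cap G$ and $N = N^+ \cup N^-$. Every vertex is moved by most $t$, so $N^+$ is semiregular. For all $a,b \in V$ we have the following.
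\begin{enumerate}[label=(\alph*)]
\item \label{itm:pairs} If $\varphi \in Q^+$, then an element of $N^+$ maps $(a,b)$ to $(\varphi a,\varphi b)$, or an element of $N^-$ maps $(a,b)$ to $(\varphi b,\varphi a)$.
\item \label{itm:swap} An element of $Q^+ \setminus G$ fixes $a$ and $b$, or an element of $Q^- \setminus G$ swaps them.
\end{enumerate}
For~\ref{itm:pairs}, note that for most $t$ the permutation $\varphi$, and hence some $f \in G$, maps $\{ta,b\}$ to $\{t\varphi a,\varphi b\}$. For~\ref{itm:swap}, note that $\{ta,b\}$ is stabilised by some $f \in G^* \setminus G$, because $G$ and $G^*$ have the same orbits on pairs. In both cases apply Lemma~\ref{lem:generic}. There are only finitely many candidates for the resulting element, so one of them works for most $t$.

We claim that $N$ is regular, and that it is abelian of exponent greater than $2$ or generalised dicyclic.

Suppose first that $Q^+$ is semiregular. By~\ref{itm:swap} any two vertices, equal or not, are swapped by an element of $Q^- \setminus G$. So $Q^+$ is regular, and each $g \in Q^-$ is the only element of $Q^-$ which maps $o$ to $go$. It follows that $g \notin G$ and that $g$ swaps $o$ and $go$, whence $g^2 = 1$. Thus $N^-$ is empty, and~\ref{itm:pairs} gives $Q^+ = N^+ = N$. Let $\iota \in Q^-$ fix $o$. As $(x\iota)^2 = 1$ for all $x \in N$, conjugation by $\iota$ inverts $N$. So $N$ is abelian, and its exponent is greater than $2$ because $\iota \neq 1$.

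Now suppose that some $\varphi \in Q^+ \setminus \{1\}$ fixes a vertex, which we may take to be $o$. Let $\varphi$ fix $a$ and move $b$. Since $N^+$ is semiregular, \ref{itm:pairs} gives an element of $N^-$ which maps $b$ to $a$. Hence $N$ is transitive. If $N$ is regular, then $\varphi \in N^* \setminus N$ by~\ref{itm:pairs}, and the claim follows from the result quoted above.

If $N$ is not regular, then it contains some $\kappa \neq 1$ fixing $o$. We have $\kappa \in N^- \setminus N^+$ and $\kappa^2 = 1$. So $N^+$ is regular and $N^- = N^+\kappa$. Identify $V$ with $N^+$, so that $\kappa$ acts as $x \mapsto x^\kappa = \kappa x \kappa$. Let $\bar x = (x^\kappa)^{-1}$, which defines an involutory anti-automorphism of $N^+$. Then~\ref{itm:pairs} says that
\[
	\varphi(a)^{-1}\varphi(b) \in \bigl\{a^{-1}b,\, \overline{a^{-1}b}\bigr\}.
\]
In particular $\varphi(b) \in \{b,\bar b\}$ for all $b$. Choose $b$ with $\varphi(b) = \bar b \neq b$ and put $a = b\bar b$. Then $\bar a = a$, so $\varphi(a) = a$, and the displayed formula gives $a^{-1}\bar b = \bar b a^{-1}$. Thus $\bar b$ commutes with $a$, and hence with $b$. But then $\kappa$ commutes with $bb^\kappa$. This forces $bb^\kappa = 1$, that is $\bar b = b$, a contradiction. The claim is proved.

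Let $\Phi$ be the normal subgroup of all elements of $G$ with finitely many conjugates. If $g \in \Phi$, then all its conjugates lie in $D_F$ for some finite $F$, so $g$ commutes with most $t$. Hence $\Phi \leq N^+$. Since $N$ has finite index in $G$, every abelian subgroup of finite index in $N$ is contained in $\Phi$.

Assume that $N$ is generalised dicyclic, with $H$ and $x$ as in the definition. Then $\Phi = N$ or $\Phi = H$. In the second case every conjugate $x'$ of $x$ inverts $H$, so $x^{-1}x'$ centralises $H$ and lies in $\Phi$. Thus $N$ is normal in both cases. All elements of $N \setminus H$ have the same square $x^2 \neq 1$. As $N$ is not the union of two subgroups of index $2$, every automorphism of $N$ fixes $x^2$. So $K$ commutes with $x^2$, which is impossible.

Therefore $N$ is abelian of exponent greater than $2$, and $N = \Phi$ is normal. The centraliser in $G = NK$ of a non-trivial element of $N$ is $N$, so most $t$ lie in $N$. Suppose that $K$ contains an involution $\kappa$. For $x \in N$ it commutes with $xx^\kappa$, so $x^\kappa = x^{-1}$. Then $\kappa \in N^- \subseteq N$, contradicting the regularity of $N$. Hence $|K|$ is odd.
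\end{proof}

\end{document}
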